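\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bbpi}{\boldsymbol{\pi}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\sep}{\mathrm{sep}}
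\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\Our}{\widehat{\calO}^{\mathrm{unr}}}
\newcommand{\ps}{\llbracket x\rrbracket}

\begin{document}

\title{On the comparison of refined Swan conductors\\ by Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the local field of a smooth variety in characteristic $p>0$ along a divisor, Xiao proved that the refined Swan conductors defined by $p$-adic differential modules are equal to those of Saito. We give a short proof of this theorem. Hensel's lemma turns Saito's Artin--Schreier equation into a factorization of the Taylor matrix of the differential module, as a Dwork exponential times a convergent matrix. The refined radii are then read from the coefficients of $p$-power degree. The same argument proves the equality of the two logarithmic ramification filtrations, which was an input to the original proof.
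\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k=\kappa((t))$, where $\kappa$ is a possibly imperfect field of characteristic $p>0$. K.~Kato \cite{kato} attached a differential form, the refined Swan conductor, to a wildly ramified character of the absolute Galois group $G_k$. A.~Abbes and T.~Saito \cite{as1,as2} constructed a logarithmic ramification filtration $G_k^b$ on the whole group. Saito \cite{saito} then described its graded pieces by injective homomorphisms
\[
\rsw':\Hom(G_k^b/G_k^{b+},\Fp)\longrightarrow \Omega^1_{\calO_k}(\log)\otimes_{\calO_k}t^{-b}\bar\kappa\qquad(b\in\QQ_{>0}).
\]

Ramification can also be measured by $p$-adic differential equations. K.~Kedlaya \cite{kedlaya-swan} associated a differential module $\calE_\rho$ on an annulus to a representation $\rho$ of $G_k$, and defined a filtration on $G_k$ by its radii of convergence. L.~Xiao \cite{xiao1} identified this filtration with that of Abbes and Saito. In \cite{xiao} he introduced the refined radii of a differential module, used them to define a second homomorphism $\rsw$, and proved that $\rsw=\rsw'$ when $k$ is the local field of a smooth variety along a divisor \cite[Theorem~3.4.1]{xiao}. For earlier results in rank one, see Chiarellotto and Pulita \cite{cp}.

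The purpose of this paper is to give a simpler proof of Xiao's comparison theorem, under the same hypothesis (Theorem~\ref{T:main}). Here is the idea. Suppose that $G_k^b$ acts on $\rho$ through a single character $\chi$, and regard $\rsw'(\chi)$ as a linear form $f$ in variables $x=(x_0,\dots,x_m)$. Let $\tilde f$ be a lift of $f$ to characteristic zero, and let $\bbpi^{p-1}=-p$. We show that at every radius $\eta$ close to $1$,
\[
\text{Taylor matrix of }\calE_\rho=\exp(\bbpi\tilde f)\cdot U(x),\qquad U\text{ convergent for }|x_j|\le\eta^b.
\]
The proof has two steps.
\begin{itemize}
\item[(a)] Saito's definition says that certain Taylor series in characteristic $p$ converge on a closed polydisc, once a root of $z^p-z=f$ is subtracted. The corresponding series in characteristic zero are simple roots of polynomials with convergent coefficients. By Hensel's lemma they converge too, and this gives the factorization.
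\item[(b)] In one variable, a factorization $\exp(\theta x)U(x)$ of this kind with $\theta\ne0$ forces $\theta^{-p^n}\partial^{p^n}$ to tend to the identity. This limit does not depend on the norm, and it determines both the radii and the refined radii.
\end{itemize}

The proof in \cite{xiao} starts from the comparison of filtrations in \cite{xiao1}. It makes $b$ an integer by a possibly wild base change, separates the two highest breaks, extends the cover to a larger polydisc, and lifts that cover using the Gr\"obner basis arguments of \cite[Section~1]{xiao1}. It then transports refined radii by a theory built on Frobenius antecedents. We use none of these steps. From \cite{xiao} we take only the definition of $\rsw$. Our other inputs are the construction of $\calE_\rho$, and the construction and basic properties of $G_k^b$ and $\rsw'$.

Several ideas are borrowed. The link between the spaces of Abbes and Saito and Taylor expansion along the diagonal is due to Matsuda \cite{matsuda2} and Xiao \cite{xiao1}. Lifting an Artin--Schreier equation to a Kummer equation in $1+\bbpi z$, so that a Dwork isocrystal appears, is classical (see \cite{kedlaya-overview}) and is also the central calculation of \cite[Section~3]{xiao}. The approximation of $\partial^r$ by its matrix follows \cite[Subsection~1.3]{xiao}. Lemma~\ref{L:hensel} is a variant of the henselian property of the integral Robba ring \cite{matsuda1}, set in a ring of generalized power series like the one in \cite{kedlaya-slope}.

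\subsection*{Plan of the paper}

Section~\ref{S:1} recalls refined radii and carries out step (b). Section~\ref{S:2} recalls the definition of $\rsw$. In Section~\ref{S:3} we recall the definition of $\rsw'$, carry out step (a), and deduce the theorem.

\section{Refined radii of differential modules}\label{S:1}

In this section we work over a field. We state the definitions and then give a criterion that computes the refined radii from the Taylor matrix.

\subsection{Definitions}

\begin{notation}
We normalize $|p|=1/p$ and put $\omega=p^{-1/(p-1)}$. If $s_p(n)$ is the sum of the base $p$ digits of $n$, then $|n!|=\omega^{n-s_p(n)}$. Matrices carry the supremum norm, and additive operators the operator norm.
\end{notation}

\begin{hypothesis}
In this section $K$ is a complete nonarchimedean field of characteristic $0$ and residue characteristic $p$. It has a derivation $\partial$ of \emph{rational type} with parameter $u$, meaning that $\partial u=1$ and $|\partial^n/n!|\le|u|^{-n}$ on $K$ for all $n$. Let $V$ be a nonzero differential module over $K$.
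\end{hypothesis}

\begin{definition}
The \emph{$\partial$-radius} of $V$ is $R_\partial(V)=\omega/\lim_n|\partial^n|^{1/n}$, for any norm on $V$. We say that $V$ has \emph{pure $\partial$-radii} $R$ if all its Jordan--H\"older constituents have $\partial$-radius $R$.

If $N_n$ is the matrix of $\partial^n$ in a basis of $V$, we call $\sum_nN_nx^n/n!$ the \emph{Taylor matrix} in that basis. By the Leibniz rule, $R_\partial(V)$ is the minimum of $|u|$ and the radius of convergence of this series. So it is unchanged by any extension of $K$ on which $\partial$ remains of rational type with parameter $u$.
\end{definition}

\begin{definition}[{\cite[Subsection~1.3]{xiao}}]\label{D:refined}
Suppose that $V$ has pure $\partial$-radii $R<|u|$. Let $r$ be the least element of $\{1,p,p^2,\dots\}$ with $(R/|u|)^r<\omega$. A norm on $V$ is \emph{good} if it has an orthogonal basis and
\[
|\partial^i/i!|\le|u|^{-i}\quad(0\le i<r),\qquad |\partial^r|\le(\omega/R)^r.
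\]
Let $N$ be the matrix of $\partial^r$ in such a basis. The \emph{refined $\partial$-radii} of $V$ are the $r$-th roots of the eigenvalues of $N$, one for each eigenvalue, taken modulo elements of norm less than $\omega/R$. They are \emph{pure} if they are all equal. (In \cite{xiao} the basis is first made orthonormal by adjoining constants and rescaling. This only conjugates $N$.)
\end{definition}

\begin{definition}[{\cite[Subsection~1.4]{xiao}}]\label{D:multi}
Let $K$ and $V$ carry commuting derivations $\partial_0,\dots,\partial_m$, of rational type with parameters $u_0,\dots,u_m$, where $\partial_iu_j=0$ for $i\neq j$. The \emph{intrinsic radius} of $V$ is $\min_jR_{\partial_j}(V)/|u_j|$. Purity is again defined by Jordan--H\"older constituents.

Suppose that $V$ has pure intrinsic radii $\beta<1$. Over a finite tamely ramified extension of $K$, write $V$ as a direct sum of modules $V'$ such that, for each $j$, one of the following holds:
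\begin{itemize}
\item[(i)] $V'$ has pure $\partial_j$-radii $\beta|u_j|$ and pure refined $\partial_j$-radii $\theta_j$;
\item[(ii)] $R_{\partial_j}(V')>\beta|u_j|$, in which case we put $\theta_j=0$.
\end{itemize}
The \emph{refined intrinsic radii} of $V$ are the forms $\sum_j\theta_j\,du_j$, counted with multiplicity $\dim V'$.
\end{definition}

These definitions are shown in \cite{xiao} to make sense for every $V$. For our modules we will exhibit the decomposition directly, and the calculation will be valid for every good norm.

\subsection{Exponential factors of the Taylor matrix}

\begin{proposition}\label{P:radii}
Let $0<R<|u|$, let $\widetilde K$ be a complete valued extension of $K$, and let $\theta\in\widetilde K$ be either zero or of norm $\omega/R$. Suppose that the Taylor matrix of $V$ in some basis is $\exp(\theta x)U(x)$, where $U=\sum_nU_nx^n$ has coefficients in $\widetilde K$ and $|U_n|R^n\to0$.
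\begin{itemize}
\item[\emph{(a)}] If $\theta=0$, then $R_\partial(V)>R$.
\item[\emph{(b)}] If $\theta\ne0$, then $V$ has pure $\partial$-radii $R$ and pure refined $\partial$-radii $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Give $V$ and $V\otimes\widetilde K$ the supremum norm for the given basis. For $v\in V$, let $v^{(n)}$ be the vector obtained by differentiating its coordinates $n$ times. By the Leibniz rule,
\[
\sum_n\frac{\partial^nv}{n!}x^n=\exp(\theta x)\sum_ic_ix^i,\qquad\text{where }\ \sum_ic_ix^i=U(x)\sum_n\frac{v^{(n)}}{n!}x^n.
\]
We have $c_0=v$ and $|c_i|R^i\le\epsilon_i|v|$, where $\epsilon_i=\max_{n\le i}|U_n|R^n(R/|u|)^{i-n}$ tends to $0$. Let $q$ be a power of $p$. Comparing coefficients of $x^q$ gives
\[
\partial^qv-\theta^qv=\sum_{i=1}^q\frac{q!}{(q-i)!}\,\theta^{q-i}c_i.
\]
Since $|q!|=\omega^{q-1}$ and $|\theta|\le\omega/R$, we obtain
\begin{equation}\label{E:limit}
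|\partial^qv-\theta^qv|\le\gamma_q\,(\omega/R)^q\,|v|,\qquad\gamma_q=\max_{1\le i\le q}\epsilon_i\,\omega^{s_p(q-i)-1}.
\end{equation}
The factors $\omega^{s_p(q-i)-1}$ are at most $\omega^{-1}$. For fixed $i\geq1$ they tend to $0$, because $s_p(q-i)\to\infty$ as $q\to\infty$. Hence $\gamma_q\to0$. Changing the norm only multiplies $\gamma_q$ by a constant.

If $\theta=0$, then $\lim_n|\partial^n|^{1/n}\le|\partial^q|^{1/q}<\omega/R$ for large $q$. This proves (a).

Now let $\theta\ne0$. In a basis adapted to a Jordan--H\"older filtration, the estimate \eqref{E:limit} passes to each constituent. There it gives $|\partial^qv|=(\omega/R)^q|v|$ for large $q$. So $V$ has pure $\partial$-radii $R$.

Take any good norm, and let $r$ and $N$ be as in Definition~\ref{D:refined}. View $N$ as the $K$-linear map that agrees with $\partial^r$ on the orthogonal basis. For a basis vector $e$ and $a\in K$,
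\[
(\partial^r-N)(ae)=r!\sum_{i=0}^{r-1}\frac{\partial^{r-i}a}{(r-i)!}\,\frac{\partial^ie}{i!}.
\]
Thus $|\partial^r-N|\le\omega^{r-1}|u|^{-r}<|\theta|^r$, by the choice of $r$. Both $\partial^r$ and $N$ have norm at most $|\theta|^r$, so telescoping gives $|\partial^q-N^{q/r}|<|\theta|^q$ for $q\ge r$. Together with \eqref{E:limit}, this yields
\[
|N^{q/r}-\theta^q|<|\theta|^q\qquad\text{for large }q.
\]
If $\lambda^r$ is an eigenvalue of $N$ in an algebraic closure of $\widetilde K$, it follows that $|(\lambda/\theta)^q-1|<1$. The residue characteristic is $p$, so $|\lambda-\theta|<|\theta|$. This proves (b).
\end{proof}

\section{Differential conductors of Galois representations}\label{S:2}

This section contains only notation and definitions. We describe $\calE_\rho$ by a matrix on which the Galois group acts, since that is the form in which we use it.

\subsection{The differential module of a representation}

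\begin{notation}
Let $k=\kappa((t))$, where $\kappa$ has characteristic $p$ and a finite $p$-basis $\bar u_1,\dots,\bar u_m$. Then $\Omega^1_{\calO_k}(\log)$ has basis $dt/t,d\bar u_1,\dots,d\bar u_m$. Let $\bar\kappa$ be an algebraic closure of $\kappa$.

Fix $\bbpi$ with $\bbpi^{p-1}=-p$, and let $\zeta\in\QQ_p(\bbpi)$ be the $p$-th root of unity with $\zeta\equiv1+\bbpi\pmod{\bbpi^2}$. Let $F$ be a finite extension of $\QQ_p$ with uniformizer $\varpi$, whose residue field is contained in $\kappa$. After an extension of constants, we assume that $\bbpi\in F$. A \emph{representation} is a continuous finite-dimensional representation over $F$ in which inertia has finite image.

Let $K$ be the compositum of $F$ with the fraction field of a Cohen ring of $\kappa$. Let $u_1,\dots,u_m$ be the lifts of the $p$-basis to the Cohen ring. The integral Robba ring
\[
\calR=\Big\{\sum_{i\in\ZZ}a_iT^i\ \Big|\ a_i\in\calO_K,\ \sup_i|a_i|\eta^i<\infty\text{ for some }\eta\in(0,1)\Big\}
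\]
is a henselian discrete valuation ring with uniformizer $\varpi$ and residue field $k$, where $T$ reduces to $t$. Put $u_0=T$ and $\partial_j=\partial/\partial u_j$.

Let $\calR^\sh$ be the strict henselization of $\calR$, with residue field $k^\sep$. Let $\Our$ be the completion of the maximal unramified extension of $\calO_K$. These two rings generate a subring $\widetilde\calR$ of the $\varpi$-adic completion of $\calR^\sh$. The group $G_k$ acts on $\widetilde\calR$, and the $\partial_j$ extend to it and commute with this action.
\end{notation}

\begin{construction}[{\cite[Section~3]{kedlaya-swan}}]\label{C:module}
Let $\rho$ be a representation of $G_k$ on $F^d$. The module $\calE_\rho=(F^d\otimes_{\calO_F}\widetilde\calR)^{G_k}$ is free of rank $d$ over $\calR[1/p]$. It has a basis given by the columns of a matrix $Y$ with
\begin{equation}\label{E:Y}
Y\in\GL_d(\widetilde\calR[1/p]),\qquad\sigma(Y)=\rho(\sigma)^{-1}Y\quad(\sigma\in G_k).
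\end{equation}
The matrix of $\partial^n=\partial_0^{n_0}\cdots\partial_m^{n_m}$ in this basis is $Y^{-1}\partial^n(Y)$. For $\eta$ close to $1$ these matrices converge at $|T|=\eta$. They define a differential module $\calE_{\rho,\eta}$ over the completion $F_\eta$ of $K(T)$ for the $\eta$-Gauss norm.

We also use this construction for representations of $G_{k_1}$, where $k_1=\kappa_1((t^{1/e}))$ with $\kappa_1/\kappa$ finite separable and $p\nmid e$. We call such a field a \emph{standard tame extension}; every finite tame extension of $k$ lies in one. The ring $\widetilde\calR$ is unchanged. The field $F_\eta$ is replaced by the completion of $K_1(T^{1/e})$, where $K_1/K$ is unramified with residue field $\kappa_1$. We keep the normalization $|T|=\eta$ and the derivations $\partial_j$, which are still of rational type with parameters $u_j$. Restricting $\rho$ to $G_{k_1}$ corresponds to this tame extension of scalars.
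\end{construction}

\subsection{Xiao's refined Swan conductors}

\begin{definition}\label{D:rsw-rho}
The \emph{log-breaks} of $\rho$ are the numbers $b$ for which $\eta^b$ is the intrinsic radius of a constituent of $\calE_{\rho,\eta}$ for all $\eta$ close to $1$. They define a filtration $G^b_{k,\dif}$, $b>0$: a representation with finite image is trivial on $G^b_{k,\dif}$ exactly when all its log-breaks are less than $b$ \cite{kedlaya-swan}.

Suppose that $\rho$ has pure log-break $b>0$. Write the refined intrinsic radii of $\calE_{\rho,\eta}$, for $\eta$ close to $1$, as
\[
\bbpi T^{-b}\Big(\alpha_0\frac{dT}T+\sum_{j=1}^m\alpha_j\,du_j\Big),\qquad\alpha_j\in\bar\kappa.
\]
The corresponding forms $t^{-b}(\alpha_0\,dt/t+\sum_j\alpha_j\,d\bar u_j)$ make up the multiset $\rsw(\rho)$ of \emph{refined Swan conductors} of $\rho$ \cite[Subsection~2.3]{xiao}.
\end{definition}

\begin{definition}[{\cite[proof of Theorem~2.3.7]{xiao}}]\label{D:rsw}
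Let $\chi:G^b_{k,\dif}/G^{b+}_{k,\dif}\to\Fp$ be a nonzero continuous character. Choose a finite tame extension $k'/k$, of ramification index $e$, and a representation $\rho$ of $G_{k'}$ such that
\begin{itemize}
\item[(i)] $\rho$ has pure log-break $eb$, and all elements of $\rsw(\rho)$ are equal;
\item[(ii)] the restriction of $\rho$ to $G^{eb}_{k',\dif}=G^b_{k,\dif}$ contains $\zeta^\chi$.
\end{itemize}
Then $\rsw(\chi)$ is the common element of $\rsw(\rho)$, viewed in $\Omega^1_{\calO_k}(\log)\otimes t^{-b}\bar\kappa$. One puts $\rsw(0)=0$.
\end{definition}

\section{The comparison theorem}\label{S:3}

We first restate Saito's definition as a convergence property of Taylor series in characteristic $p$. We then lift this property to characteristic zero and apply Proposition~\ref{P:radii}. Throughout the section we make the assumption of \cite[Theorem~3.4.1]{xiao}.

\subsection{Saito's definition and Taylor series}

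\begin{hypothesis}[Geom]
The ring $\calO_k$ is the completed local ring of a smooth variety $X$ over a perfect field, at the generic point of a smooth divisor. This property passes to finite separable extensions of $k$.
\end{hypothesis}

\begin{notation}\label{N:AS}
Let $G_k^b$ be the logarithmic filtration of Abbes and Saito. We use the following properties. It consists of closed normal subgroups, its jumps are rational, and $G_k^{0+}$ is the wild inertia group. For $k'/k$ finite and tame of index $e$, we have $G_{k'}^{eb}=G_k^b$ when $b>0$ \cite[Section~3]{as1}. For $b>0$, the group $G_k^b/G_k^{b+}$ is centralized by wild inertia \cite[Theorem~1]{as2} and is killed by $p$ \cite[Theorem~1.24]{saito}.

Fix $b\in\QQ_{>0}$, and put $H=G_k^b$ and $H^+=G_k^{b+}$.

Let $C=\bar\kappa((t^\QQ))$ be the field of series with well-ordered support in $\QQ$, with its $t$-adic valuation $v$. It is algebraically closed \cite{maclane}, and we take all algebraic extensions of $k$ inside $C$. For $x=(x_0,\dots,x_m)$, put
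\[
\bar A=\Big\{\sum_nc_nx^n\in C\ps\ \Big|\ v(c_n)+b|n|\to\infty\Big\},\qquad|n|=n_0+\dots+n_m.
\]
These are the series that converge on the closed polydisc $D=\{v(x_j)\ge b\}$.
\end{notation}

\begin{construction}
Take the logarithmic self-product of $X$, and base change it to $\calO_k$ along the second projection. Its completion along the diagonal section has ring of functions $\calO_k\ps$, with coordinates determined by the first projection:
\[
p_1^*(t)=t(1+x_0),\qquad p_1^*(\bar u_j)=\bar u_j+x_j\quad(1\le j\le m).
\]
Since $t,\bar u_1,\dots,\bar u_m$ is a $p$-basis of $k^\sep$, there is a unique ring homomorphism
\[
\bar\tau:k^\sep\to k^\sep\ps
\]
that satisfies these formulas and is the identity modulo $(x)$. It extends $p_1^*$.

View $D$ as a rigid space over a sufficiently large finite extension of $k$. Its standard formal model has coordinates $t^{-b}x_j$. The linear forms on the special fibre are identified with $\Omega^1_{\calO_k}(\log)\otimes t^{-b}\bar\kappa$ by
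\begin{equation}\label{E:form}
f=t^{-b}\sum_{j=0}^m\alpha_jx_j\ \longleftrightarrow\ t^{-b}\Big(\alpha_0\frac{dt}t+\sum_{j=1}^m\alpha_j\,d\bar u_j\Big),\qquad\alpha_j\in\bar\kappa.
\end{equation}

Let $l/k$ be a finite Galois extension on which $H^+$ acts trivially, and let $H_l$ be the image of $H$ in its Galois group. Pull back $l/k$ along $p_1^*:k\to\calO(D)$. This gives a finite \'etale cover of $D$. The inclusion $l\subset C$ defines a point $o$ of the cover above the origin. Let $Q$ be the geometric connected component containing $o$.
\end{construction}

The following statement is Saito's definition of $\rsw'$. See \cite[Section~1.3]{saito}, in particular Theorem~1.24 and, for (c), Lemma~1.22 there.

\begin{theorem}[Abbes--Saito, Saito]\label{T:saito}
Keep the notation above.
\begin{itemize}
\item[\emph{(a)}] The cover $Q\to D$ is an $H_l$-torsor, and it extends to a finite \'etale $H_l$-torsor over the formal model of $D$.
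\item[\emph{(b)}] There is an injective homomorphism $\rsw'$ from $\Hom(H/H^+,\Fp)$ to the space of linear forms with the following property. If $\chi$ factors through $H_l$ and $f=\rsw'(\chi)$, then the push-out by $\chi$ of the special fibre of this torsor is the Artin--Schreier torsor $z^p-z=f$.
\item[\emph{(c)}] The homomorphism $\rsw'$ is compatible with finite tame extensions of $k$.
\end{itemize}
\end{theorem}

\begin{remark}
Signs are fixed by \eqref{E:form} and by the rule $\sigma(z)=z+\chi(\sigma)$, where $H_l$ acts on functions through its action on $l$. For example, let $b$ be an integer prime to $p$ and let $s^p-s=t^{-b}$. Then the character $\sigma\mapsto\sigma(s)-s$ is sent to $d(t^{-b})$. Exchanging the two projections would reverse the sign.
\end{remark}

\begin{notation}\label{N:chi}
Until Subsection~\ref{S:proof}, fix a continuous character $\chi:H/H^+\to\Fp$, possibly zero. Write $\rsw'(\chi)$ as the linear form $f=t^{-b}\sum_j\alpha_jx_j\in C[x]$. Let
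\[
z_f=-(f+f^p+f^{p^2}+\cdots)\in C\ps
\]
be the unique root of $z^p-z=f$ without constant term.
\end{notation}

\begin{lemma}\label{L:charp}
If $s\in k^\sep$ satisfies $\sigma(s)=s+\chi(\sigma)$ for all $\sigma\in H$, then $\bar\tau(s)-z_f\in\bar A$. In particular, $\bar\tau(s)\in\bar A$ whenever $s$ is fixed by $H$.
\end{lemma}

\begin{proof}
The normal subgroup $H^+$ fixes $s$, so we can choose $l$ as above containing $s$. Then $\chi$ factors through $H_l$. The element $s$ defines a function on $Q$. Expansion at $o$ is a homomorphism $l\to C\ps$ that extends $p_1^*$ and is the inclusion modulo $(x)$. Since $l/k$ is separable, it equals $\bar\tau$.

Finite \'etale torsors over the formal model are determined by their special fibres. So Theorem~\ref{T:saito} gives a function $z$ on $Q$ with $z^p-z=f$ and $\sigma(z)=z+\chi(\sigma)$. We have $z(o)\in\Fp$, and after subtracting this constant the expansion of $z$ at $o$ is $z_f$. The function $s-z$ is invariant under $H_l$. It is therefore a function on $D$, and its expansion lies in $\bar A$.
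\end{proof}

\subsection{Lifting convergent series}

We place $\widetilde\calR$ in a ring of series in which the Gauss norms are explicit. The only lifting result we need is a form of Hensel's lemma in that ring.

\begin{construction}
Let $L$ be a complete discretely valued extension of $K$ with uniformizer $\varpi$ and residue field $\bar\kappa$. Put
\[
\Gamma=\varprojlim_h\,(\calO_L/\varpi^h)((T^\QQ)).
\]
Its elements are the series $\sum_{i\in\QQ}a_iT^i$ with $a_i\in\calO_L$ whose support modulo each power of $\varpi$ is well ordered. It is a complete discrete valuation ring with uniformizer $\varpi$ and residue field $C$. A bar will denote reduction modulo $\varpi$.

The ring $\Gamma$ contains $\calR$. The inclusion $k^\sep\subset C$ lifts uniquely to an embedding of $\calR^\sh$ over $\calR$, so $\Gamma$ also contains $\widetilde\calR$. By uniqueness, this embedding is the evident one on the integral Robba ring in $T^{1/e}$ of a standard tame extension.

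For $g=\sum_ng_nx^n=\sum_{i,n}a_{i,n}T^ix^n\in\Gamma\ps$ and $\eta\in(0,1]$, put
\[
|g|_\eta=\sup_{i,n}|a_{i,n}|\,\eta^{\,i+b|n|}\in[0,\infty].
\]
This function is ultrametric and submultiplicative. For $\eta<1$, let $A_\eta$ be the ring of those $g$ for which the numbers $|g_nx^n|_\eta$ are finite and tend to $0$. It is complete for $|\cdot|_\eta$. Indeed, for fixed $n$ the coefficients $a_{i,n}$ of a Cauchy sequence converge uniformly on each half-line $i\le M$, so the support condition passes to the limit.

Term by term, we have $|g|_{\eta^c}\le|g|_\eta^c\,|g|_1^{1-c}$ for $0<c<1$, and $|g|_1\le1$. Hence the rings $A_\eta$ increase with $\eta$. Writing $A=\bigcup_{\eta<1}A_\eta$, we also obtain
\begin{equation}\label{E:limsup}
\limsup_{\eta\to1^-}|g|_\eta\le|g|_1\qquad(g\in A).
\end{equation}
Every element of $\bar A$ lifts to $A$: lift each coefficient from $\bar\kappa$ to $\calO_L$, lifting $0$ to $0$.
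\end{construction}

\begin{lemma}\label{L:hensel}
Let $y\in\Gamma\ps$ be a root of a polynomial $P\in A[W]$. Suppose that $\bar y\in\bar A$ and that $\overline{P'(y)}$ has an inverse in $\bar A$. Then $y\in A$.
\end{lemma}

\begin{proof}
Lift $\bar y$ and this inverse to elements $y_0$ and $h$ of $A$. Write
\[
h\,P(y_0+W)=W+\sum_\nu a_\nu W^\nu,\qquad a_\nu\in A.
\]
Then $\bar a_0=\bar a_1=0$. Fix $\lambda\in(|\varpi|,1)$. By \eqref{E:limsup}, we can choose $\eta$ so that all $a_\nu$ lie in $A_\eta$ and
\[
|a_0|_\eta\le\lambda,\qquad|a_1|_\eta\le\lambda,\qquad|a_\nu|_\eta\le\lambda^{-1/2}\quad(\nu\ge2).
\]
The map $w\mapsto-\sum_\nu a_\nu w^\nu$ preserves the closed set $\{w\in A_\eta:\bar w=0,\ |w|_\eta\le\lambda\}$. On this set it has Lipschitz constant at most $\lambda^{1/2}$, so it has a fixed point $w$. Thus $y_1=y_0+w\in A$ is a root of $P$ with $\bar y_1=\bar y$.

Finally, $0=P(y_1)-P(y)$ is the product of $y_1-y$ and an element whose reduction is $\overline{P'(y)}\neq0$. Since $\Gamma\ps$ is a domain, $y=y_1$.
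\end{proof}

\subsection{The Dwork exponential}

We now apply Lemma~\ref{L:hensel} twice, first to invariants of $H$ and then to one eigenvector of $H$.

\begin{notation}
Define the Taylor homomorphism on $\widetilde\calR[1/p]$ by
\[
\tau(y)=\sum_nT^{n_0}\frac{\partial^n(y)}{n!}\,x^n,\qquad n!=n_0!\cdots n_m!.
\]
On $\calR$ and on $\Our$, the operators $T^{n_0}\partial^n/n!$ do not increase any of the norms $|\cdot|_\eta$, $\eta\le1$. Since $b>0$, it follows that $\tau$ maps both rings into $A$. As $\calR^\sh$ is ind-\'etale over $\calR$, it is mapped into $\calR^\sh\ps$. We have $\tau(T)=T(1+x_0)$ and $\tau(u_j)=u_j+x_j$ for $j\ge1$, so the reduction of $\tau$ on $\calR^\sh$ is $\bar\tau$.

Lift each $\alpha_j$ of Notation~\ref{N:chi} to $\tilde\alpha_j\in\calO_L$, lifting $0$ to $0$. Put $\tilde f=T^{-b}\sum_j\tilde\alpha_jx_j$. Then $|\tilde f|_\eta\le1$ for all $\eta$.
\end{notation}

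\begin{proposition}\label{P:dwork}
If $y\in\widetilde\calR[1/p]$ satisfies $\sigma(y)=\zeta^{\chi(\sigma)}y$ for all $\sigma\in H$, then
\[
\tau(y)\exp(\bbpi\tilde f)\in A[1/p].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: invariants.} Every element of $(\calR^\sh)^H$ lies in a finite \'etale subextension $\calR[\xi]\subset(\calR^\sh)^H$. Let $P$ be the minimal polynomial of $\xi$, so that $P'(\xi)$ is a unit. Then $\tau(\xi)$ is a root of $\tau(P)\in A[W]$. The reductions of $\xi$ and $P'(\xi)^{-1}$ are fixed by $H$, so Lemma~\ref{L:charp} verifies the hypotheses of Lemma~\ref{L:hensel}. Hence $\tau(\xi)\in A$, and so
\[
\tau\big((\calR^\sh)^H\big)\subset A.
\]
The group $H$ fixes $\Our$ and has finite orbits on $\calR^\sh$. By averaging, the ring $\widetilde\calR[1/p]^H$ is generated by $\Our$, $(\calR^\sh)^H$ and $1/p$. Therefore $\tau$ maps it into $A[1/p]$.

The quotient of $y$ by an invertible eigenvector with the same character is invariant. So it remains to prove the proposition for one invertible eigenvector $y_\chi$.

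\emph{Step 2: construction of $y_\chi$.} Define $\Phi$ by
\[
(1+\bbpi W)^p=1+\bbpi^p\Phi(W).
\]
Since $\bbpi^p=-p\bbpi$, this is a monic polynomial over $\ZZ_p[\bbpi]$ with $\Phi\equiv W^p-W\pmod\bbpi$.

By the additive form of Hilbert's Theorem~90, there is $s\in k^\sep$ with $\sigma(s)=s+\chi(\sigma)$ for $\sigma\in H$. Lift the invariant element $s^p-s$ to $a\in(\calR^\sh)^H$. Let $S\in\calR^\sh$ be the root of $\Phi(S)=a$ lifting $s$, and put $y_\chi=1+\bbpi S$. This is a unit, and $y_\chi^p=1+\bbpi^pa$ is invariant. Thus $\sigma(y_\chi)/y_\chi$ is a $p$-th root of unity. It is congruent to $1+\bbpi\chi(\sigma)$ modulo $\bbpi\varpi$, so it equals $\zeta^{\chi(\sigma)}$.

\emph{Step 3: the Taylor series of $y_\chi$.} For $n\geq1$ we have $|\bbpi^{n-1}/n!|=\omega^{s_p(n)-1}\le1$. Hence $\exp(\bbpi\tilde f)=1+\bbpi Z$ with $Z\in\Gamma\ps$ and $Z(0)=0$. Moreover,
\[
\Phi(Z)=\frac{\exp(p\bbpi\tilde f)-1}{-p\bbpi}=-\sum_{n\ge1}p^{n-1}\,\frac{\bbpi^{n-1}}{n!}\,\tilde f^{\,n}.
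\]
This series lies in $A$, because $|\tilde f|_\eta\le1$. Its reduction is $-f$, so $\bar Z=-z_f$.

Define $w\in\Gamma\ps$ by
\[
1+\bbpi w=\tau(y_\chi)\exp(\bbpi\tilde f)=(1+\bbpi\tau(S))(1+\bbpi Z).
\]
Then $\bar w=\bar\tau(s)-z_f$, which lies in $\bar A$ by Lemma~\ref{L:charp}. Taking $p$-th powers gives
\[
\Phi(w)=\tau(a)+\Phi(Z)+\bbpi^p\tau(a)\Phi(Z),
\]
which lies in $A$ by Step~1. Since $\Phi'\equiv-1\pmod\bbpi$, Lemma~\ref{L:hensel} applies to the polynomial $\Phi(W)-\Phi(w)$ and shows that $w\in A$.
\end{proof}

\begin{corollary}\label{C:isotypic}
Let $k_1/k$ be a standard tame extension. Let $\rho$ be a representation of $G_{k_1}$ on which $H$ acts by the scalar character $\zeta^\chi$. The following hold for all $\eta$ close to $1$.
\begin{itemize}
\item[\emph{(a)}] If $\chi=0$, the intrinsic radius of $\calE_{\rho,\eta}$ is greater than $\eta^b$.
\item[\emph{(b)}] If $\chi\ne0$, then $\calE_{\rho,\eta}$ has pure intrinsic radii $\eta^b$ and satisfies \emph{(i)} or \emph{(ii)} of Definition~\ref{D:multi} for each $j$. Its refined intrinsic radii are all equal to $\bbpi T^{-b}(\alpha_0\,dT/T+\sum_{j\ge1}\alpha_j\,du_j)$.
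\end{itemize}
\end{corollary}

\begin{proof}
Let $Y$ be as in \eqref{E:Y}. The group $H$ acts on the entries of $Y$ by $\zeta^{-\chi}$. By Proposition~\ref{P:dwork} for $-\chi$ and $-\tilde f$, the matrix $\tau(Y)\exp(-\bbpi\tilde f)$ has entries in $A[1/p]$. So does $Y^{-1}$: apply the proposition for $\chi$ to its entries and take constant terms. Therefore
\begin{equation}\label{E:factor}
Y^{-1}\tau(Y)=\exp(\bbpi\tilde f)\,U,
\end{equation}
where $U$ has entries in $A_\eta[1/p]$ for all $\eta$ close to $1$.

Let $M$ be a common multiple of the ramification index of $k_1/k$ and the denominator of $b$. Let $\widetilde K$ be the completion of $L(T^{1/M})$ for the Gauss norm with $|T|=\eta$. Each coefficient of $U$ is a finite linear combination of the matrices $Y^{-1}\partial^n(Y)$ over $L[T^{\pm1/M}]$. So its entries lie in $\widetilde K$, and their norm there is $|\cdot|_\eta$.

Fix $j$. In \eqref{E:factor}, set all variables other than $x_j$ to zero. Put $x_0=x/T$ if $j=0$, and $x_j=x$ otherwise, where $x$ is now a single variable. The left side becomes the Taylor matrix of $\calE_{\rho,\eta}$ for $\partial_j$. The right side has the form required in Proposition~\ref{P:radii}, with $R=\eta^b|u_j|$ and with $\theta$ equal to
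\[
\theta_0=\bbpi\tilde\alpha_0T^{-b-1}\qquad\text{or}\qquad\theta_j=\bbpi\tilde\alpha_jT^{-b}\quad(j\ge1).
\]
If $\alpha_j=0$, the $\partial_j$-radius is therefore greater than $\eta^b|u_j|$. If $\alpha_j\ne0$, the module has pure $\partial_j$-radii $\eta^b|u_j|$ and pure refined $\partial_j$-radii $\theta_j$. Since $\rsw'$ is injective, the second case occurs for some $j$ exactly when $\chi\ne0$. Both assertions follow.
\end{proof}

\subsection{Proof of the comparison}\label{S:proof}

It remains to split a representation into pieces to which Corollary~\ref{C:isotypic} applies. Part (c) below is \cite[Theorem~3.4.1]{xiao}. Part (b) was first proved in \cite{xiao1}, where Hypothesis (Geom) is not needed.

\begin{theorem}\label{T:main}
Assume Hypothesis \emph{(Geom)}, and let $b\in\QQ_{>0}$.
\begin{itemize}
\item[\emph{(a)}] Let $\rho$ be a representation of $G_k$ whose restriction to $G_k^b$ is $\zeta^{\chi_1}\oplus\dots\oplus\zeta^{\chi_d}$, for nonzero characters $\chi_i:G_k^b/G_k^{b+}\to\Fp$. Then $\rho$ has pure log-break $b$, and
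\[
\rsw(\rho)=\{\rsw'(\chi_1),\dots,\rsw'(\chi_d)\}.
\]
\item[\emph{(b)}] The filtrations $G^\bullet_{k,\dif}$ and $G_k^\bullet$ agree in positive degrees.
\item[\emph{(c)}] The maps $\rsw$ and $\rsw'$ from $\Hom(G_k^b/G_k^{b+},\Fp)$ to $\Omega^1_{\calO_k}(\log)\otimes_{\calO_k}t^{-b}\bar\kappa$ are equal.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The common stabilizer of the $\chi_i$ in $G_k$ is open, and it contains wild inertia by Notation~\ref{N:AS}. So it contains $G_{k_1}$ for some standard tame extension $k_1$. The isotypic components of $\rho|_{G_k^b}$ are then representations of $G_{k_1}$. They give a decomposition of $\calE_{\rho,\eta}$ over a finite tame extension of $F_\eta$. By Corollary~\ref{C:isotypic}(b), every summand has pure intrinsic radii $\eta^b$, and the decomposition is of the kind required in Definition~\ref{D:multi}. The same corollary shows that the summand of $\chi_i$ contributes $\rsw'(\chi_i)$ to $\rsw(\rho)$, with multiplicity equal to its dimension.

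(b) A representation with finite image is a direct sum of a tame representation and of representations as in (a), for various $b$. The log-breaks of the tame summand are zero, by Corollary~\ref{C:isotypic}(a) applied to every $b\in\QQ_{>0}$. Those of the other summands are given by (a). So the two filtrations have the same breaks on every representation with finite image, and hence they agree.

(c) Let $\chi\ne0$, and let $k'$ and $\rho$ be any choice allowed in Definition~\ref{D:rsw}. By (b) for $k'$, the representation $\rho$ satisfies the hypothesis of (a) for $k'$ and $eb$, and $\chi$ is one of its characters. So $\rsw(\rho)$ contains $\rsw'_{k'}(\chi)$, which equals $\rsw'_k(\chi)$ by Theorem~\ref{T:saito}(c). By definition, every element of $\rsw(\rho)$ equals $\rsw(\chi)$. Hence $\rsw(\chi)=\rsw'(\chi)$.
\end{proof}

\begin{remark}
We did not use that $\rsw$ is additive, injective, or independent of the choices of $(k',\rho)$, the uniformizer and the $p$-basis. Under Hypothesis (Geom), these properties follow from the theorem.
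\end{remark}

\end{document}
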